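# Order estimation with optimal error exponents for arbitrary nonparametric hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the order of a hidden Markov model (HMM) when nothing is assumed about its transition matrix, its emission distributions or its number of states. We introduce a penalized likelihood ratio estimator with an explicit penalty and prove that it is strongly consistent for every HMM on a standard Borel space. Its probability of overestimation is at most $e^{-r_n}$ at every sample size $n$, where $r_n$ is chosen by the user. When $r_n\to\infty$ and $r_n=o(n)$, its probability of underestimation decays with the best exponent available to any consistent estimator. We also determine the optimal trade-off between the two error exponents over its whole range, and show that the same estimator attains it.

## 1. Introduction

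### 1.1. Context and motivation

In a hidden Markov model, a finite Markov chain $(X_t)$ is seen only through observations $(Y_t)$, each drawn from an *emission distribution* attached to the current state. The model is nonparametric when these distributions are left unspecified. Its *order* is the least number of states that can produce the law of the observations. Most estimation procedures take the order as an input, so it has to be inferred first.

Lehéricy [12] gave the first strongly consistent estimators of the order in this setting without an upper bound on it. His main result (Corollary 5 there) concerns a penalized least squares estimator and requires:

- an invertible transition matrix;
- linearly independent emission densities, or distinct ones together with a known bound on the order;
- known bounds on the $\mathbf L^2$ and $\mathbf L^\infty$ norms of these densities.

The error probability is then shown to be $O(n^{-\alpha})$. The penalty either depends on unknown parameters or is inflated by a diverging factor.

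These conditions exclude simple models. Let $(\xi_t)$ interleave two independent copies of a stationary, persistent two-state chain, and let $Y_t$ be a noisy reading of $\xi_t$. This is a HMM with states $(\xi_{t-1},\xi_t)$, some of which share their emission distribution. It is not i.i.d., yet $Y_1$ and $Y_2$ are independent. Methods that read the order from the rank of the law of $(Y_1,Y_2)$ therefore see a single state.

We address two questions: whether any of these conditions is needed, and how small the two error probabilities can be.

### 1.2. Related works

For nonparametric HMMs, the closest work since [12] is that of Du Roy de Chaumaray, El Kolei, Etienne and Marbac [4], who threshold the singular values of an integral operator. They assume a full rank transition matrix and linearly independent, square integrable densities. Their finite-sample control of overestimation uses a threshold that depends on the unknown mixing time. Neither paper identifies optimal error exponents.

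Much more is known on finite alphabets. Kieffer [11] and Liu and Narayan [13] obtained consistent estimators by comparing maximum likelihoods with universal codes. Ziv and Merhav [19] studied the trade-off between the two error exponents. Gassiat and Boucheron [5] proved a version of Stein's lemma and showed that its underestimation exponent is attained without a prior bound on the order. They also showed that consistent estimators have a zero overestimation exponent at most HMMs. Our results extend this theory to unrestricted emission distributions on general spaces.

Outside finite alphabets, Chambaz, Garivier and Gassiat [2] prove consistency for Gaussian and Poisson HMMs. Error exponents for i.i.d. models are studied by Chambaz [1], and by Gassiat and Naulet [6] for Gaussian mixtures.

Several of our tools are borrowed. The form of the trade-off and the use of types go back to Hoeffding [8]. Refining partitions were combined with likelihood ratio tests by Tusnády [18] and with universal codes by B. Ryabko [16]. The role of compactness and ergodic decomposition in testing appears in Nobel [14] and D. Ryabko [17]. Decoupling arguments for large deviations are developed in [15, 3].

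### 1.3. Contribution

We construct an estimator $\hat K_n$ whose only tuning, apart from a sequence of partitions of the observation space, is a threshold $r_n$. Write $K^*$ for the order of the law $P$ of the observations. For any $r_n\to\infty$ with $r_n=o(n)$, the following holds.

1. $\hat K_n\to K^*$ almost surely for every stationary ergodic process, with $K^*=\infty$ if the process is not a HMM. A version for reducible, nonstationary HMMs also holds (Corollary 5).
2. For every HMM and every $n$, $P(\hat K_n>K^*)\le e^{-r_n}$ (Theorem 4).
3. For every stationary ergodic HMM with $K^*\ge2$,
$$\lim_{n\to\infty}\frac1n\log P(\hat K_n<K^*)=-\inf_{P'}h(P'|P)<0 .$$
Here $h$ is the relative entropy rate and $P'$ ranges over the stationary ergodic HMMs of smaller order (Corollary 8).

Both rates are optimal. No consistent estimator has a larger underestimation exponent. None has an exponentially small overestimation probability either, unless the observations form a periodic sequence (Theorem 7).

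Taking $r_n\sim\lambda n$ gives up universal consistency in exchange for an overestimation exponent $\lambda$. We compute the best underestimation exponent for every $\lambda$ and show that $\hat K_n$ attains it. A finite-sample oracle inequality completes these results (Theorem 6).

The paper concerns the order only, and does not revisit the estimation of the emission densities in [12]. The estimator requires finitely many nonconvex likelihood maximizations, and we make no claim of computational efficiency.

### 1.4. Outline of the paper

Section 2 sets up the model and the entropy rates. Section 3 defines the estimator and bounds its two errors. Section 4 gives the matching lower bounds. The proofs are gathered in Section 5.

## 2. Definitions and assumptions

We use the following notation.

- $[k]=\{1,\dots,k\}$.
- $\nu^{(n)}$ is the marginal of a measure $\nu$ on $\mathcal Y^{\mathbb N^*}$ on the first $n$ coordinates.
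- $\mathcal S$ is the set of stationary probability laws on $\mathcal Y^{\mathbb N^*}$.
- For a probability $\rho$ and a finite measure $\sigma$, $\mathrm{KL}(\rho|\sigma)=\int\log(d\rho/d\sigma)\,d\rho$ if $\rho\ll\sigma$, and $+\infty$ otherwise.

We use three standard properties of $\mathrm{KL}$ [7]. It is convex. It does not increase under measurable maps. It is the increasing limit of its restrictions to any increasing sequence of $\sigma$-fields that generates the full $\sigma$-field.

### 2.1. Hidden Markov models

Let $\Theta_K$ be the set of pairs $\theta=(\mathbf Q,\mathbf F)$, where $\mathbf Q$ is any $K\times K$ transition matrix and $\mathbf F=(F_1,\dots,F_K)$ is any family of probability distributions on $\mathcal Y$. Let $(X_t)_{t\ge1}$ be a chain with transition matrix $\mathbf Q$ and initial distribution $\pi$. Given the chain, let the $Y_t$ be independent with laws $F_{X_t}$.

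We write $P_{\theta,\pi}$ for the law of $(Y_t)$, and $P_{\theta,x}$ when $\pi=\delta_x$. The same symbols are used for events involving the chain. Set
$$S_\theta=\sum_{x\in[K]}P_{\theta,x}.$$
If $C$ is a closed irreducible class of $\mathbf Q$, then $P_{\theta,C}$ is the law obtained by starting from the invariant distribution of $C$. It is stationary and ergodic.

Let $\mathcal H_K$ be the set of all $P_{\theta,\pi}$ with $\theta\in\Theta_K$, and let $\mathcal H_K^{\rm erg}$ be the set of its stationary ergodic elements. These sets increase with $K$. The *order* of a law $P$ is
$$K^*=K^*(P)=\inf\{K: P\in\mathcal H_K\}\in\mathbb N^*\cup\{\infty\}.$$

### 2.2. Assumptions

The following convention is in force throughout. It places no restriction on the law of the data.

**[HY]** $\mathcal Y$ is a standard Borel space. $(\mathcal P_M)_{M\in\mathcal M}$, with $\mathcal M\subset\mathbb N^*$, is a sequence of nested partitions that together separate the points of $\mathcal Y$. The partition $\mathcal P_M$ has $M$ nonempty Borel cells.

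Every standard Borel space has such partitions; on $[0,1)$, the dyadic ones will do. For a *word* $w\in\mathcal P_M^L$, we write $\nu[w]=\nu^{(L)}(w_1\times\dots\times w_L)$.

The statements on error exponents are made under:

**[Herg]** $P$ is a stationary ergodic HMM, that is, $P\in\mathcal H_K^{\rm erg}$ for some $K$.

**Comment.** This framework contains that of [12]. If the observation space there is not standard Borel, replace $Y_t$ by the values at $Y_t$ of a countable basis of $\mathbf L^2$; the emission densities are almost everywhere functions of these values. The two notions of order also agree. Indeed, the emissions of an irreducible stationary representation are dominated by a multiple of the law of $Y_1$, so they have square integrable densities. Under the assumptions of [12], Proposition 1 of that paper says that no such representation has fewer states than the true one.

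### 2.3. Entropy rates

The next proposition takes the place of the usual identifiability conditions.

**Proposition 1.** *Let $\nu\in\mathcal S$ and $\theta\in\Theta_k$. The limit*
$$h(\nu|\theta)=\lim_{L\to\infty}\frac1L\mathrm{KL}\big(\nu^{(L)}|S_\theta^{(L)}\big)=\sup_{L\ge1}\frac1L\mathrm{KL}\big(\nu^{(L)}|S_\theta^{(L)}\big)\tag{1}$$
*exists in $[0,\infty]$, and the following are equivalent:*

1. *$h(\nu|\theta)=0$;*
2. *$\nu\ll S_\theta$;*
3. *$\nu$ is a convex combination of the laws $P_{\theta,C}$.*

The proof is in Section 5.2.

In particular, every element of $\mathcal H_k^{\rm erg}$ is of the form $P_{\theta,C}$. Under [Herg] we may thus write $P=P_{\theta^*,\pi^*}$, where $\theta^*=(\mathbf Q^*,\mathbf F^*)\in\Theta_{K^*}$, the matrix $\mathbf Q^*$ is irreducible (possibly periodic), and $\pi^*>0$ is invariant. Since $(\min\pi^*)S_{\theta^*}\le P\le S_{\theta^*}$,
$$h(\nu|P):=\lim_{L\to\infty}\frac1L\mathrm{KL}\big(\nu^{(L)}|P^{(L)}\big)=h(\nu|\theta^*).$$

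For $\lambda\ge0$, define
$$B_k(P)=\inf_{\theta\in\Theta_k}h(P|\theta),\qquad E_k(P,\lambda)=\inf\{h(\nu|P):\ \nu\in\mathcal S,\ \theta\in\Theta_k,\ h(\nu|\theta)\le\lambda\}.$$
The function $\lambda\mapsto E_k(P,\lambda)$ is nonincreasing, with values in $[0,\infty]$. We write $E_k(P,\lambda-)$ for its left limit.

**Proposition 2.** *Let $P\in\mathcal S$ and $k<K^*$. Then $B_k(P)>0$. Under [Herg], moreover:*

*(a) $E_k(P,\lambda)>0$ if and only if $\lambda<B_k(P)$.*

*(b) $E_k(P,0)=\inf\{h(P'|P):P'\in\mathcal H_k^{\rm erg}\}$.*

*(c) If $P$ has a stationary representation whose transition matrix has positive entries, then $E_k(P,\lambda-)=E_k(P,\lambda)$ for all $\lambda>0$.*

The proof is in Section 5.2.

## 3. Likelihood ratio estimation

### 3.1. Approximation spaces and estimator

Given $Y_1,\dots,Y_n$, let $W_M\in\mathcal P_M^n$ be the word formed by the cells that contain the observations. Define
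$$\ell_n(K,M)=\sup_{R\in\mathcal H_K}\log R[W_M],\qquad \mathrm{pen}(n,M,K)=(MK+K^2)\log(2n+2).$$
Thus $\ell_n(K,M)$ is the maximal log-likelihood of a $K$-state HMM on an alphabet of size $M$. The evidence against $k$ states is measured by
$$T_n(k)=\sup_{K\ge1,\ M\in\mathcal M}\big\{\ell_n(K,M)-\ell_n(k,M)-\mathrm{pen}(n,M,K)\big\}.$$
For a threshold $r_n\ge0$, the estimator is
$$\hat K_n=\min\{k\ge1:T_n(k)\le r_n\}.$$

The i.i.d. law with the empirical cell frequencies shows that $-n\log n\le\ell_n(K,M)\le0$. Hence only the terms with $MK+K^2\le n$ can be positive. Also $\ell_n(n,M)=0$, so $\hat K_n\le n$. Since $T_n(k)$ is nonincreasing in $k$,
$$\{\hat K_n\le k\}=\{T_n(k)\le r_n\}.$$

### 3.2. Underestimation of the order

**Theorem 3.** *Let $k<K^*$.*

*(a) If $P$ is stationary and ergodic, then $\liminf_n T_n(k)/n\ge B_k(P)$ almost surely.*

*(b) Under [Herg], if $\limsup_n r_n/n\le\lambda<\infty$, then*
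$$\limsup_{n\to\infty}\frac1n\log P(\hat K_n\le k)\le-E_k(P,\lambda).$$

The proof is in Section 5.3.

### 3.3. Overestimation of the order and consistency

**Theorem 4.** *For all $k\ge1$, $P\in\mathcal H_k$ and $r\ge0$,*
$$P\Big(\sup_{n\ge1}T_n(k)>r\Big)\le e^{-r}.$$
*In particular, $P(\hat K_n>K^*)\le e^{-r_n}$ for every HMM and every $n$.*

The proof is in Section 5.3.

**Comment.** No mixing time enters this bound. With the constant threshold $r_n=\log(1/\alpha)$, the estimator is a lower confidence bound for the order at level $1-\alpha$, valid simultaneously for all $n$.

**Corollary 5.** *Assume that $r_n\to\infty$ and $r_n=o(n)$.*

*(a) For every stationary ergodic $P$, $\hat K_n\to K^*$ almost surely.*

*(b) Under [Herg], $P(\hat K_n\ne K^*)\le(1+o(1))e^{-r_n}$.*

*(c) Assume also that $r_n/\log n\to\infty$. Let $P=P_{\theta,\pi}$ be any HMM, and let $C$ be the closed irreducible class that its chain eventually enters. Then $\hat K_n\to K^*(P_{\theta,C})$ almost surely.*

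The proof is in Section 5.3. For example, $r_n=n/\log(n+1)$ gives an error probability $O(e^{-n/\log(n+1)})$ for all stationary ergodic HMMs.

### 3.4. Oracle inequality

At a fixed sample size, $\hat K_n$ can be compared with any rule based on one of the partitions. The rule may be designed with knowledge of $P$.

**Theorem 6.** *Let $P\in\mathcal H_K$, $k,n\ge1$ and $M\in\mathcal M$. For every integer-valued function $\tilde K$ of $W_M$,*
$$P(\hat K_n\le k)\le P(\tilde K\le k)+e^{\,r_n+\mathrm{pen}(n,M,K)+\mathrm{pen}(n,M,k)}\sup_{P'\in\mathcal H_k}P'(\tilde K>k).$$

The proof is in Section 5.3.

## 4. Optimality

Here $(\tilde K_n)$ is any sequence of estimators, $\tilde K_n$ being a measurable function of $Y_1,\dots,Y_n$. We call $P$ *periodic* if, for some $d\ge1$, $Y_{t+d}=Y_t$ for all $t$ almost surely.

**Theorem 7.** *Assume [Herg]. In (a) and (b), let $k<K^*$.*

*(a) If $P'(\tilde K_n>k)\to0$ for all $P'\in\mathcal H_k^{\rm erg}$, then*
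$$\liminf_{n\to\infty}\frac1n\log P(\tilde K_n\le k)\ge-E_k(P,0).$$

*(b) Let $\lambda>0$. If $\limsup_n\frac1n\log P'(\tilde K_n>k)\le-\lambda$ for all $P'\in\mathcal H_k^{\rm erg}$, then*
$$\liminf_{n\to\infty}\frac1n\log P(\tilde K_n\le k)\ge-E_k(P,\lambda-).$$

*(c) If $\tilde K_n$ is consistent in probability at every stationary ergodic HMM, and $P$ is not periodic, then*
$$\lim_{n\to\infty}\frac1n\log P(\tilde K_n>K^*)=0.$$

The proof is in Section 5.4. By Theorem 4, $\hat K_n$ satisfies the hypothesis of (a) when $r_n\to\infty$, and that of (b) when $r_n/n\to\lambda$. Together with Theorem 3, this gives the exact exponents.

**Corollary 8.** *Assume [Herg], $k<K^*$, $r_n\to\infty$ and $r_n/n\to\lambda\in[0,\infty)$. If $\lambda=0$, or if $E_k(P,\lambda-)=E_k(P,\lambda)$, then*
$$\lim_{n\to\infty}\frac1n\log P(\hat K_n\le k)=-E_k(P,\lambda).$$
*No estimator satisfying the corresponding hypothesis of Theorem 7 has a larger exponent.*

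**Comment.** By monotonicity, the corollary excludes at most countably many $\lambda>0$. It excludes none when the transitions are positive, by Proposition 2(c). At an excluded value, the optimal exponent is $E_k(P,\lambda-)$. Indeed, Theorem 3(b) and a diagonal argument show that $\hat K_n$ attains it when $r_n/n$ increases to $\lambda$ slowly enough, at a speed that may depend on $P$.

**Comment.** Periodic laws must be set aside in Theorem 7(c). For the sequence $0101\dots$ with a uniform phase, $K^*=2$ and $\ell_n(2,M)=0$, so $\hat K_n$ never overestimates.

## 5. Proofs

### 5.1. Main technical results

The first lemma dominates a whole model by polynomially many of its elements.

**Lemma 9.** *For all $n,M,K$, there is a family $\mathcal N$ of at most $K(n+1)^{MK+K^2-2}$ elements of $\mathcal H_K$ such that*
$$\sup_{P\in\mathcal H_K}P[w]\le\sum_{R\in\mathcal N}R[w]\qquad\text{for all }w\in\mathcal P_M^n .$$

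*Proof.* The joint probability of a hidden path $x\in[K]^n$ and a word $w$ is
$$\pi(x_1)\prod_{i,j}\mathbf Q(i,j)^{n_{ij}}\prod_{i,c}F_i(c)^{m_{ic}},$$
where $n_{ij}$ counts the transitions from $i$ to $j$ and $m_{ic}$ counts the emissions of the cell $c$ by the state $i$. This is maximized by $\pi=\delta_{x_1}$ and the normalized counts. Rows without counts receive a fixed default value, and the emissions are realized by fixing one point in each cell.

The maximizer depends only on $x_1$ and on two arrays, with $K^2$ and $KM$ entries and with known sums. There are therefore at most $K(n+1)^{K^2-1}(n+1)^{KM-1}$ maximizers. Let $\mathcal N$ be the family of their laws. Bound the joint probability of $(x,w)$ by its sum over all the maximizers, and then sum over $x$. ∎

The second lemma reduces likelihoods to word frequencies. For a probability $\rho$ on $\mathcal P_M^L$, set
$$D_{M,L}(\rho|\theta)=\frac1L\sum_{u\in\mathcal P_M^L}\rho(u)\log\frac{\rho(u)}{S_\theta[u]}.$$
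For $\nu\in\mathcal S$, the notation $D_{M,L}(\nu|\theta)$ refers to $\rho(u)=\nu[u]$.

**Lemma 10.** *Let $n\ge2L$ and $n'=n-L+1$. Let $\hat\rho$ be the empirical distribution of the $n'$ subwords of $L$ consecutive letters of $W_M$. There is a constant $A$, depending only on $M$ and $L$, such that for all $k$,*
$$T_n(k)\ge n'\inf_{\theta\in\Theta_k}D_{M,L}(\hat\rho|\theta)-A\log n,\tag{2}$$
*and for all $\theta\in\Theta_k$, all $\pi$ and all $c\in\mathbb R$,*
$$P_{\theta,\pi}\big(D_{M,L}(\hat\rho|\theta)>c\big)\le n^Ae^{-n'c}.\tag{3}$$

*Proof.* Let $\rho$ be a possible value of $\hat\rho$, and set $\tilde\rho=(1-1/n)\rho+1/(nM^L)$. For $j\in[L]$, let $R_{\rho,j}$ be the law of a concatenation of independent $\tilde\rho$-distributed words, placed so that complete words start at times $j,j+L,\dots$ Each cell is represented by a fixed point. The average $R_\rho=L^{-1}\sum_jR_{\rho,j}$ belongs to $\mathcal H_{LM^L}$: its hidden state is the current word together with the position in it.

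Let $w\in\mathcal P_M^n$ have empirical distribution $\rho$. For a function $f$ on $\mathcal P_M^L$, put
$$\Pi_j(f)=\prod_{t\le n',\ t\equiv j\ (\mathrm{mod}\ L)}f(w_t\cdots w_{t+L-1}).$$
The Markov property gives $P_{\theta,\pi}[w]\le\Pi_j(S_\theta[\cdot])$.

Under $R_{\rho,j}$, each of the at most two incomplete words has probability at least $1/(nM^L)$. Since $(1-1/n)^n\ge1/4$, we get $R_{\rho,j}[w]\ge\Pi_j(\rho)/(4n^2M^{2L})$.

Now take geometric means over $j$. We have $\prod_j\Pi_j(f)^{1/L}=\exp\big(\frac{n'}L\sum_u\rho(u)\log f(u)\big)$, and $R_\rho[w]\ge\prod_jR_{\rho,j}[w]^{1/L}$. Hence
$$P_{\theta,\pi}[w]\le4n^2M^{2L}\,e^{-n'D_{M,L}(\rho|\theta)}\,R_\rho[w].\tag{4}$$

To obtain (2), take the supremum over $(\theta,\pi)$ in (4) and use the term $K=LM^L$ in the definition of $T_n(k)$. To obtain (3), sum (4) over the words with a given $\rho$, and then over the at most $(n+1)^{M^L}$ possible values of $\rho$. ∎

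### 5.2. Identifiability proofs

**Proof of Proposition 1.** By the Lusin–Souslin theorem [10, Theorem 15.1], an injective Borel map between standard Borel spaces is a Borel isomorphism onto its image, and this image is Borel. Applied to the map sending a point to its sequence of cells, it shows that the cells generate the Borel $\sigma$-field. Therefore $LD_{M,L}(\nu|\theta)$ increases with $M$ to
$$a_L:=\mathrm{KL}\big(\nu^{(L)}|S_\theta^{(L)}\big)\ge-\log k.$$

The Markov property gives $S_\theta[uv]\le S_\theta[u]S_\theta[v]$. By stationarity and the nonnegativity of mutual information, $L\mapsto LD_{M,L}(\nu|\theta)$ is superadditive. So is $(a_L)$, and Fekete's lemma yields (1), with $h\ge0$.

If $h(\nu|\theta)=0$, then $a_L\le0$ for all $L$. Thus $\mathrm{KL}(\nu|S_\theta)<\infty$ and $\nu\ll S_\theta$.

Next assume $\nu\ll S_\theta$. Under each $P_{\theta,x}$, the chain enters some class $C$, and the frequency of every word $u$ then converges almost surely to $P_{\theta,C}[u]$. Hence, $\nu$-almost surely, the word frequencies converge to those of one of the finitely many laws $P_{\theta,C}$. Taking expectations and using stationarity gives $\nu[u]=\sum_C\alpha_CP_{\theta,C}[u]$, with weights that do not depend on $u$. This is statement 3.

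Finally, such a convex combination satisfies $\nu\le S_\theta$, so $a_L\le0$ for all $L$ and $h(\nu|\theta)=0$. ∎

**Compactification.** The emission distributions need not form a compact set, so we enlarge the observation space. Let $\bar{\mathcal Y}\subset\prod_M\mathcal P_M$ be the compact metrizable space of nested sequences of cells. As above, $\mathcal Y$ is identified with a Borel subset of $\bar{\mathcal Y}$. The cells extend to sets that are both open and closed, and $\bar{\mathcal Y}$ satisfies [HY].

The corresponding sets $\bar{\mathcal S}$ and $\bar\Theta_k$ are compact for weak convergence. The maps $\nu\mapsto\nu[u]$ and $\theta\mapsto S_\theta[u]$ are continuous on them.

Fix a nondecreasing sequence $(M_j)$ in $\mathcal M$ that tends to $\sup\mathcal M$, and set $D_j=D_{M_j,2^j}$. The function $(a,b)\mapsto a\log(a/b)$ is lower semicontinuous, so $D_j(\rho|\theta)$ is jointly lower semicontinuous. By the monotonicity and superadditivity established above,
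$$D_j(\nu|\theta)\uparrow h(\nu|\theta)\qquad\text{on }\bar{\mathcal S}\times\bar\Theta_k.\tag{5}$$

**Lemma 11.** *(a) For $P\in\mathcal S$, the infimum defining $B_k(P)$ is attained, and $B_k(P)=\sup_j\min_{\theta\in\bar\Theta_k}D_j(P|\theta)$.*

*(b) Under [Herg], the infimum defining $E_k(P,\lambda)$ is attained. For every $c<E_k(P,\lambda)$, there is a $j$ for which the set*
$$\Gamma_j=\{(\nu,\theta)\in\bar{\mathcal S}\times\bar\Theta_k:\ D_j(\nu|\theta)\le\lambda,\ D_j(\nu|\theta^*)\le c\}$$
*is empty.*

*Proof.* Let $\phi:\bar{\mathcal Y}\to\mathcal Y$ be the identity on $\mathcal Y$ and constant elsewhere. Applied to every observation, it maps $(\nu,\theta)\in\bar{\mathcal S}\times\bar\Theta_k$ to a pair $(\phi\nu,\phi\theta)\in\mathcal S\times\Theta_k$, and it fixes $P$. Since $\mathrm{KL}$ does not increase under measurable maps,
$$h(\phi\nu|\phi\theta)\le h(\nu|\theta),\qquad h(\phi\nu|\theta^*)\le h(\nu|\theta^*).$$
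Both infima are therefore unchanged when taken over the compact sets, and $\phi$ maps minimizers to minimizers. Minimizers exist because $h$ is lower semicontinuous by (5).

By (5), the sets $\Gamma_j$ are compact and decreasing, with empty intersection. One of them is thus empty. The same argument, applied to $\{\theta\in\bar\Theta_k:D_j(P|\theta)\le b\}$ with $b<B_k(P)$, proves the formula in (a). ∎

**Proof of Proposition 2.** If $B_k(P)=0$, Lemma 11 and Proposition 1 give $P\in\mathcal H_k$. This contradicts $k<K^*$.

*(a)* Since $\mathbf Q^*$ is irreducible, Proposition 1 shows that $h(\nu|P)=0$ if and only if $\nu=P$. Both infima are attained, so $E_k(P,\lambda)=0$ if and only if $B_k(P)\le\lambda$.

*(b)* The pairs allowed at $\lambda=0$ are those with $\nu=\sum_C\alpha_CP_{\theta,C}$. In particular, every element of $\mathcal H_k^{\rm erg}$ is allowed. Conversely, the inequalities $\nu\ge\alpha_CP_{\theta,C}$ give
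$$\mathrm{KL}\big(\nu^{(n)}|P^{(n)}\big)\ge\sum_C\alpha_C\,\mathrm{KL}\big(P_{\theta,C}^{(n)}|P^{(n)}\big)+\sum_C\alpha_C\log\alpha_C.$$
Hence $h(\nu|P)\ge\min_Ch(P_{\theta,C}|P)$.

*(c)* Let $\mu$ be the average of the emission distributions of the positive representation. There is $b>0$ such that $b^n\mu^{\otimes n}\le P^{(n)}\le b^{-n}\mu^{\otimes n}$ for all $n$.

Take $(\nu,\theta)$ with $h(\nu|\theta)\le\lambda$ and $h(\nu|P)<\infty$. Then $\nu^{(n)}\ll\mu^{\otimes n}$. Replacing the $\mu$-singular part of each $F_i$ by a multiple of $\mu$ of the same mass does not increase $h(\nu|\theta)$. We may thus assume $F_i\ll\mu$.

Let $F_i'$ be $F_i$ conditioned on $\{dF_i/d\mu\le N\}$, with $N$ so large that $F_i'\le e^{\lambda/2}F_i$ for all $i$. Let $\nu'$ be a stationary HMM with the transition matrix of $\theta$ and the emissions $F_i'$. Then $h(\nu'|\theta)\le\lambda/2$ and $h(\nu'|P)<\infty$. By convexity, for $0<t<1$ the law $\nu_t=(1-t)\nu+t\nu'$ satisfies
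$$h(\nu_t|\theta)<\lambda,\qquad h(\nu_t|P)\le(1-t)h(\nu|P)+t\,h(\nu'|P).$$
Letting $t\to0$ gives $E_k(P,\lambda-)\le E_k(P,\lambda)$. The reverse inequality holds by monotonicity. ∎

### 5.3. Consistency proofs

**Proof of Theorem 3.** *(a)* Take $(M,L)=(M_j,2^j)$. By the ergodic theorem, $\hat\rho(u)\to P[u]$ for all $u$ almost surely. Inequality (2), lower semicontinuity and the compactness of $\bar\Theta_k$ then give
$$\liminf_n T_n(k)/n\ge\min_{\theta\in\bar\Theta_k}D_j(P|\theta).$$
Take the supremum over $j$ and use Lemma 11(a). Note that the argument applies to any sequence whose word frequencies converge to those of $P$.

*(b)* Let $c<E_k(P,\lambda)$. Choose $j$ with $\Gamma_j=\emptyset$, and take $(M,L)=(M_j,2^j)$. We claim that for all large $n$,
$$\{\hat K_n\le k\}\subset\{D_j(\hat\rho|\theta^*)>c\}.\tag{6}$$

Suppose not. By (2), along a subsequence there are samples with empirical distributions $\rho_n$, and parameters $\theta_n\in\Theta_k$, such that
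$$D_j(\rho_n|\theta^*)\le c,\qquad\limsup_nD_j(\rho_n|\theta_n)\le\lambda.$$
Let $\nu_n\in\mathcal S$ be the law of the periodic repetition of the sample with a uniform phase. Then $|\nu_n[u]-\rho_n(u)|\le L/n$ for all $u\in\mathcal P_M^L$. Extract a subsequence along which $(\nu_n,\theta_n)$ converges in $\bar{\mathcal S}\times\bar\Theta_k$. By lower semicontinuity, its limit lies in $\Gamma_j$, a contradiction.

Combining (6) and (3) gives $P(\hat K_n\le k)\le n^Ae^{-n'c}$ for large $n$. Let $c\uparrow E_k(P,\lambda)$. ∎

**Proof of Theorem 4.** Since $P\in\mathcal H_k$, we have $e^{\ell_n(k,M)}\ge P[W_M]$. Let $\mathcal N$ be the family given by Lemma 9 for $(n,M,K)$. Then
$$\mathbb E\,e^{\ell_n(K,M)-\ell_n(k,M)}\le\sum_{R\in\mathcal N}\mathbb E\,\frac{R[W_M]}{P[W_M]}\le|\mathcal N|.$$
Markov's inequality and a union bound over $(n,K,M)$ give
$$P\Big(\sup_nT_n(k)>r\Big)\le e^{-r}\sum_{n\ge1}\frac1{(n+1)^2}\sum_{K\ge1}K2^{-K^2}\sum_{M\ge1}2^{-MK}\le e^{-r}.\qquad∎$$

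**Proof of Corollary 5.** *(a)* For each $k<K^*$, Theorem 3(a) and Proposition 2 show that $\hat K_n>k$ eventually. If $K^*<\infty$, Theorem 4 shows that $\sup_nT_n(K^*)<\infty$ almost surely, so that $\hat K_n\le K^*$ eventually.

*(b)* By Theorem 3(b) and Proposition 2(a), the probability of underestimation is exponentially small, hence $o(e^{-r_n})$. Add the bound of Theorem 4.

*(c)* Fix a class $C$ and $t\ge1$, and set $k=K^*(P_{\theta,C})$. It suffices to argue on the event $\{X_{t+1}\in C\}$. Given this event, the law of $(Y_{t+s})_{s\ge1}$ is absolutely continuous with respect to $P_{\theta,C}$. The word frequencies thus converge to those of $P_{\theta,C}$, and the proof of Theorem 3(a) gives $\liminf_n\hat K_n\ge k$.

Let $\ell'_n$ and $T'_n$ be the statistics computed from $Y_{t+1},\dots,Y_n$. By Theorem 4, $\sup_nT'_n(k)<\infty$ almost surely. Since $\mathcal H_K$ is stable under shifts, $\ell_n(K,M)\le\ell'_n(K,M)$.

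In any $k$-state model, mix each transition row and each emission distribution, with weight $1/n$, with the uniform distribution on states or on cells. This shows that
$$\ell_n(k,M)\ge\ell'_n(k,M)+2n\log(1-1/n)-t\log(nM)-\log(nk).$$
Only $M\le n$ can contribute a positive term to $T_n(k)$. Hence $T_n(k)\le\max(T'_n(k),0)+O(\log n)$, which is eventually below $r_n$. ∎

**Proof of Theorem 6.** Let $\mathcal N\subset\mathcal H_k$ be the family given by Lemma 9 for $(n,M,k)$, and set $\tau=e^{r_n+\mathrm{pen}(n,M,K)}$. On $\{\hat K_n\le k\}$,
$$P[W_M]\le e^{\ell_n(K,M)}\le\tau e^{\ell_n(k,M)}\le\tau\sum_{R\in\mathcal N}R[W_M].$$
Sum this over the words that satisfy it and on which $\tilde K>k$. We get
$$P(\hat K_n\le k,\ \tilde K>k)\le\tau\sum_{R\in\mathcal N}R(\tilde K>k).$$
Conclude with $|\mathcal N|\le e^{\mathrm{pen}(n,M,k)}$. ∎

### 5.4. Optimality proofs

Throughout this section we write $K=K^*$.

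**Proof of Theorem 7(a).** Let $P'\in\mathcal H_k^{\rm erg}$. Restricting $\mathrm{KL}$ to the event $\{\tilde K_n\le k\}$ and its complement gives
$$\mathrm{KL}\big(P'^{(n)}|P^{(n)}\big)\ge-P'(\tilde K_n\le k)\log P(\tilde K_n\le k)-\log2.$$
Divide by $n$, let $n\to\infty$, and optimize over $P'$ using Proposition 2(b). ∎

**Proof of Theorem 7(b).** Take $(\nu,\theta)\in\mathcal S\times\Theta_k$ with $h(\nu|\theta)<\lambda$ and $E:=h(\nu|P)<\infty$. It suffices to show that $\liminf_n\frac1n\log P(\tilde K_n\le k)\ge-E$.

The law $\nu$ need not be ergodic, and $\mathbf Q^*$ may have zeros, so a direct change of measure to $\nu$ is not available. We instead join independent pieces of $\nu$ along paths that $\mathbf Q^*$ allows.

*Step 1: a law of order at most $k$.* Let $\mu=K^{-1}\sum_xF^*_x$. For $\epsilon\in(0,1)$, let $\theta_\epsilon\in\Theta_k$ have transitions $(1-\epsilon)\mathbf Q(i,j)+\epsilon/k$ and emissions $(1-\epsilon)F_i+\epsilon\mu$. Since $S_{\theta_\epsilon}^{(L)}\ge(1-\epsilon)^{2L}S_\theta^{(L)}$, we can fix $\epsilon$ so that $\lambda':=h(\nu|\theta_\epsilon)<\lambda$. Let $P'\in\mathcal H_k^{\rm erg}$ be the stationary law of $\theta_\epsilon$.

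*Step 2: blocks.* Fix $L$ and set $\sigma=S_{\theta_\epsilon}^{(L)}$. For $z=(x,x')\in[K]^2$, define the measure
$$p_z(\cdot)=P_{\theta^*,x}\big((Y_1,\dots,Y_L)\in\cdot\,,\ X_L=x'\big).$$
These measures sum to $S_{\theta^*}^{(L)}$. There is thus a Borel partition $(G_z)$ of $\mathcal Y^L$ such that $p_z\ge K^{-2}S_{\theta^*}^{(L)}$ on $G_z$.

Let $\alpha_z=\nu^{(L)}(G_z)$ and $\nu_z=\nu^{(L)}(\cdot\,|\,G_z)$, discarding the $z$ with $\alpha_z=0$. For any finite measure $m$,
$$\sum_z\alpha_z\mathrm{KL}(\nu_z|m)=\mathrm{KL}(\nu^{(L)}|m)-\sum_z\alpha_z\log\alpha_z\le\mathrm{KL}(\nu^{(L)}|m)+2\log K.$$
With (1), this yields
$$\sum_z\alpha_z\mathrm{KL}(\nu_z|p_z)\le LE+4\log K,\qquad\sum_z\alpha_z\mathrm{KL}(\nu_z|\sigma)\le L\lambda'+2\log K.\tag{7}$$

*Step 3: joining the blocks.* Let $N=\lfloor n/(L+K)\rfloor$. Line up $\lfloor\alpha_zN\rfloor$ blocks of length $L$ and type $z$, for each $z$. A block of type $(x,x')$ is labelled with the first state $x$ and the last state $x'$.

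By irreducibility, consecutive blocks can be connected by a path of positive $\mathbf Q^*$-transitions through at most $K-1$ intermediate states. Insert one *filler* time for each such state. The total length is at most $n$. After the last block, add fillers along a path of positive transitions until time $n$.

The number $s$ of segments, blocks and fillers together, satisfies $s\le n(K+1)/L+O(1)$ as $n\to\infty$.

Let $\rho_n$ be the product law on $\mathcal Y^n$ with factor $\nu_z$ on each block of type $z$ and factor $F^*_x$ on each filler with state $x$. Let $q$ be the smallest positive entry of $\mathbf Q^*$ and $\pi^*$. With the factors arranged in time order,
$$P^{(n)}\ge q^s\bigotimes_{\rm blocks}p_z\otimes\bigotimes_{\rm fillers}F^*_x,\qquad P'^{(n)}\ge\Big(\frac{\epsilon}{kK}\Big)^s\bigotimes_{\rm blocks}\sigma\otimes\bigotimes_{\rm fillers}F^*_x.\tag{8}$$
The first inequality keeps only the hidden paths that agree with the labels. The second holds because, under $P'$, every initial or transition probability is at least $\epsilon/k$, and every emission distribution dominates $(\epsilon/K)F_x^*$.

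*Step 4: change of measure.* Under $\rho_n$ the blocks are independent and of finitely many types. By (7), the variables $\log(d\nu_z/dp_z)$ and $\log(d\nu_z/d\sigma)$ are $\nu_z$-integrable. The law of large numbers, with (7) and (8), gives a constant $A$ independent of $L$ and events $\Omega_n$ with $\rho_n(\Omega_n)\to1$ such that, on $\Omega_n$,
$$\rho_n\le e^{n(E+A/L)}P^{(n)},\qquad\rho_n\le e^{n(\lambda'+A/L)}P'^{(n)}.$$

Take $L$ so large that $\lambda'+A/L<\lambda$. The second inequality and the hypothesis on $P'$ give $\rho_n(\Omega_n\cap\{\tilde K_n>k\})\to0$. The first inequality then gives
$$P(\tilde K_n\le k)\ge(1-o(1))\,e^{-n(E+A/L)}.$$
Let $L\to\infty$. ∎

**Proof of Theorem 7(c).** We construct HMMs of order larger than $K$ whose likelihood ratio to $P$ grows at an arbitrarily small exponential rate.

Fix a state $x$. Call $u\in\mathcal P_M^d$ a *loop word* if, under $P_{\theta^*,x}$, the event that the first $d$ observations spell $u$ and $X_{d+1}=x$ has positive probability. A concatenation of loop words is a loop word.

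There exist $M$ and two distinct loop words $u,v$ of the same length $d$. Suppose not, and fix $d$ with $(\mathbf Q^*)^d(x,x)>0$. By irreducibility, every word of positive $P$-probability is a subword of a loop word whose length is a multiple of $d$. That loop word must be a power of the unique loop word of length $d$. So $Y_t$ and $Y_{t+d}$ almost surely lie in the same cell of every partition, and $P$ is periodic, contrary to the hypothesis.

Let $L=ad$ with $a\ge K+2$. Let $G$ be the event that the first $2d$ observations spell $uv$ and $X_{L+1}=x$. The numbers $(\mathbf Q^*)^{jd}(x,x)$ are positive and have a positive limit. Hence $P_{\theta^*,x}(G)\ge c$ for some $c\in(0,1]$ independent of $a$.

Let $P'$ be the law of a concatenation, with a uniform phase, of independent blocks distributed as $(Y_1,\dots,Y_L)$ under $P_{\theta^*,x}(\cdot\,|\,G)$. The indicator of $G$ is a product of functions of single coordinates, so each block is a time-inhomogeneous HMM. Add the position in the block to the hidden state and remove the states of zero probability. The resulting chain is homogeneous, and it is irreducible because every block starts at $x$. Thus $P'$ is a stationary ergodic HMM.

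Any $n$ consecutive times meet at most $n/L+2$ blocks. Since $P$ is stationary and $P_{\theta^*,x}\le P/\pi^*(x)$,
$$P'^{(n)}\le\pi^*(x)^{-1}c^{-(n/L+2)}P^{(n)}.\tag{9}$$

We now show that $K^*(P')>K$. The word $uvu^{a-2}$ is a possible block, so $P'[u^K]>0$. Suppose that $P'\in\mathcal H_K$. A hidden path that emits $u^K$ with positive probability visits the same state at two of the times $1,d+1,\dots,Kd+1$. Repeating the cycle between these times shows that $P'[u^j]>0$ for all $j$. But under $P'$, any $L+2d$ consecutive letters contain $uv$, which is not a subword of any $u^j$ because $u\ne v$. This is a contradiction.

Consistency at $P'$ now gives $P'(\tilde K_n>K)\to1$. By (9),
$$\liminf_{n\to\infty}\frac1n\log P(\tilde K_n>K)\ge\frac{\log c}{L}.$$
Letting $a\to\infty$ completes the proof. ∎
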